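\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{introcon}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introdefn}{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\N{\mathbf{N}}
\def\O{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\Xset{\mathcal{C}}
\def\Hom{\mathrm{Hom}}
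\def\Gal{\mathrm{Gal}}
\def\Sel{\mathrm{Sel}}
\def\Mat{\mathrm{Mat}}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\inv{\mathrm{inv}}
\def\tg{\mathrm{tg}}
\def\diag{\mathrm{diag}}

\title{Selmer near-companion abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be abelian varieties over a number field, and let $n$ be a power of $2$. We give a necessary and sufficient condition, in terms of torsion points, for $A$ and $B$ to be $n$-Selmer near-companions. For principally polarized varieties the condition implies $A[n]\cong B[n]$. Mazur and Rubin conjectured this implication for elliptic curves, and Yu proved it for elliptic curves with $n=2$. We obtain the same classification for twists by characters of any prime order.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{companion}, Mazur and Rubin ask how much of an elliptic curve over a number field $K$ is remembered by the Selmer groups of its quadratic twists. Their notion of near-companions (\cite[Definition 7.12]{companion}) makes sense in any dimension.

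\begin{introdefn}
\label{def}
Abelian varieties $A$ and $B$ over $K$ are \emph{$n$-Selmer near-companions} if there is a constant $C$ with the following property. For every $\chi\in\Hom(G_K,\{\pm1\})$, the groups $\Sel_n(A^\chi/K)$ and $\Sel_n(B^\chi/K)$ admit homomorphisms to a common abelian group with kernels and cokernels of order at most $C$.
\end{introdefn}

They show that elliptic curves with isomorphic $2^{k+1}$-torsion are $2^k$-Selmer near-companions (\cite[Theorem 7.13]{companion}). In the other direction they propose the following (\cite[Conjecture 7.15]{companion}).

\begin{introcon}
\label{conj}
If elliptic curves $A$ and $B$ are $n$-Selmer near-companions over $K$, then $A[n]\cong B[n]$ as $G_K$-modules.
\end{introcon}

Yu \cite{yu} proved the case $n=2$. He uses the fact that the $2$-torsion of an elliptic curve is determined by its splitting field, and goes through the subgroups of $\GL_2(\F_2)$. Abhishek, Jha and Shekhar \cite{AJS} deduced an analogue for certain modular forms with residual representation in $\GL_2(\F_2)$.

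We classify $2^k$-Selmer near-companions for every $k$ and in every dimension, with no hypothesis on the field, the Galois images or the polarizations. For $n=2^k$ and $\sigma\in G_K$, put
$$
\cK_\sigma(A):=\{(2Q,\ Q-\sigma Q): Q\in A[2n],\ Q-\sigma Q\in A[n]\}\subset A[n]\times A[n].
$$
Call a $G_K$-isomorphism $A[n]\to B[n]$ \emph{admissible} if it takes $\cK_\sigma(A)$ onto $\cK_\sigma(B)$ for every $\sigma$. The restriction of a $G_K$-isomorphism $A[2n]\to B[2n]$ is always admissible. We write $A^\vee$ for the dual of $A$, and $\omega(\chi)$ for the number of primes at which $\chi$ ramifies.

\begin{introthm}
\label{main}
Let $A$ and $B$ be abelian varieties over a number field $K$, and let $n=2^k$ with $k\ge1$. The following are equivalent.
\begin{enumerate}
\item $A$ and $B$ are $n$-Selmer near-companions over $K$.
\item $\log|\Sel_n(A^\chi/K)|-\log|\Sel_n(B^\chi/K)|=o(\omega(\chi))$ as $\omega(\chi)\to\infty$.
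\item There is an admissible isomorphism $(A\times A^\vee)[n]\to(B\times B^\vee)[n]$.
\end{enumerate}
If $A$ and $B$ have polarizations of odd degree, these conditions hold if and only if there is an admissible isomorphism $A[n]\to B[n]$.
\end{introthm}

\begin{introcor}
If $n$ is a power of $2$, then Conjecture \ref{conj} holds for principally polarized abelian varieties of every dimension.
\end{introcor}

Each term in (ii) is $O(1+\omega(\chi))$. So the difference is either bounded, or has the largest possible order of magnitude along some sequence. We show in Section \ref{examples} that the duals cannot be removed from (iii), and that principally polarized $n$-Selmer near-companions need not have isomorphic $2n$-torsion.

Theorem \ref{main} is the case $p=2$ of a result for all primes $p$. Let $\zeta$ be a primitive $p$-th root of unity, $\O:=\Z_p[\zeta]$, $\pi:=\zeta-1$, and $\Xset(K):=\Hom(G_K,\langle\zeta\rangle)$. For $\chi\in\Xset(K)$, let $A^\chi$ be the twist of $A\otimes\Z[\zeta]\cong A^{p-1}$ by $\chi$ (see \cite{MRS}). Its Tate module is $T(A):=T_pA\otimes\O$, with $g\in G_K$ acting as $\chi(g)g$. Put $M_k(A):=T(A)/\pi^kT(A)$. For $\sigma\in G_{K(\mu_p)}$, let $\cK_\sigma(A)\subset M_k(A)^2$ be the image of
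$$
\{(x,y)\in T(A)^2:(\sigma-1)x=\pi y\}.
$$
Call an $\O[G_K]$-isomorphism $M_k(A)\to M_k(B)$ \emph{admissible} if it matches all of these subgroups. When $p=2$ we recover the definitions above.

\begin{introthm}
\label{mainp}
Let $A$ and $B$ be abelian varieties over a number field $K$, let $p$ be a prime, and let $k\ge1$. The following are equivalent.
\begin{enumerate}
\item The groups $\Sel_{\pi^k}(A^\chi/K)$ and $\Sel_{\pi^k}(B^\chi/K)$, for $\chi\in\Xset(K)$, satisfy the condition of Definition \ref{def}.
\item $\log|\Sel_{\pi^k}(A^\chi/K)|-\log|\Sel_{\pi^k}(B^\chi/K)|=o(\omega(\chi))$ as $\omega(\chi)\to\infty$.
\item There is an admissible isomorphism $M_k(A\times A^\vee)\to M_k(B\times B^\vee)$.
\end{enumerate}
If $A$ and $B$ have polarizations of degree prime to $p$, these conditions hold if and only if there is an admissible isomorphism $M_k(A)\to M_k(B)$.
\end{introthm}

\begin{introcor}
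\label{corp}
Suppose that $A$ and $B$ have polarizations of degree prime to $p$, and let $e=\lceil k/(p-1)\rceil$. The conditions of Theorem \ref{mainp} imply that $A[p^e]\cong B[p^e]$ as $G_K$-modules. If $p-1$ does not divide $k$, they are equivalent to it.
\end{introcor}

For elliptic curves, $p$ odd and $k=1$, condition (i) defines the $p$-twisted Selmer near-companions of Kim \cite{kim}. He proved that $A[p]\cong B[p]$ is sufficient. Under hypotheses on the Galois images he also proved that $K(A[p])=K(B[p])$ is necessary, and he obtained an isomorphism in some cases with rational $p$-torsion. By Corollary \ref{corp}, an isomorphism is always necessary.

The corollaries in \cite{yu} leave open whether a large difference of Selmer ranks comes from the Mordell--Weil groups or from the Shafarevich--Tate groups. We can always arrange the second alternative. For the growth of $\Sh[2]$ with bounded rank in the twists of a single elliptic curve, and of certain abelian varieties, see Kim and Yu \cite{KY}.

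\begin{introthm}
\label{sha}
Suppose that $|\Sel_{\pi^k}(A^\chi/K)|/|\Sel_{\pi^k}(B^\chi/K)|$ is unbounded on $\Xset(K)$. Then there is a sequence of characters along which the ranks of $A^\chi(K)$ and $B^\chi(K)$ are bounded and
$$
|\Sh_{A^\chi/K}[\pi^k]|\,/\,|\Sh_{B^\chi/K}[\pi^k]|\longrightarrow\infty .
$$
\end{introthm}

We do not prove Conjecture \ref{conj} when $n$ has an odd prime factor $p$. That case implies that the $p$-Selmer rank is unbounded in some family of \emph{quadratic} twists of an elliptic curve. Mazur and Rubin remark that they can prove this for no curve, and we know of no later example.

Here is the idea of the proof. Up to a bounded factor, the order of a Selmer group is the number of solutions of a linear system involving the groups $\cK_\sigma$. Our main step, Theorem \ref{realize}, is a converse: \emph{every} such system, taken together with its dual, comes from a twist. The counting argument of Lov\'asz \cite{lovasz} then recovers the torsion module from the numbers of solutions.

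We write down the systems using presentations of Galois groups in the style of Koch \cite{koch} and Fox derivatives, as in arithmetic topology \cite{morishita}. The Chebotarev density theorem controls their entries only modulo $\pi$ and below the diagonal. Reciprocity and a colouring argument deal with the other entries. To reach higher powers of $\pi$, we prescribe the entries over the compositum of many auxiliary cyclic fields. This last idea is due to Smith \cite{smith}. We use none of his theorems, since we need existence and not equidistribution.

Section \ref{prelim} contains elementary lemmas. In Section \ref{selmer} we express Selmer groups by linear systems, and in Section \ref{heis} we prove a reciprocity law for these systems. Section \ref{twists} is devoted to Theorem \ref{realize}. We deduce the results above in Section \ref{proofs}, and give examples in Section \ref{examples}.

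\section{Preliminaries}
\label{prelim}

Fix $K$, $p$, $k$, and a finite set $\cA$ of abelian varieties over $K$ which is stable under duality. Put $n:=p^k$. Let $L$ be the field generated over $K$ by $\mu_{pn}$ and the $A[pn]$ for $A\in\cA$, and let $G:=\Gal(L/K)$. Fix a finite set $S$ of places which contains the places above $p\infty$ and the bad primes of every $A\in\cA$, and for which $\mathrm{Pic}(\O_{K,S})=0$.

A quantity is \emph{bounded} if it is bounded in terms of these data alone. We write $a\asymp b$ if $a/b$ and $b/a$ are bounded. The \emph{rank} of a matrix over a ring is the least $r$ for which it is the product of a matrix with $r$ columns and a matrix with $r$ rows.

Let $\kappa:G_K\to\Z_p^\times$ be the cyclotomic character. The rules $\zeta^*=\zeta^{-1}$ and $g^*=\kappa(g)g^{-1}$ define an anti-involution on $\O[G_K]$ and on its quotient
$$
R:=(\O/\pi^k)[G].
$$
On matrices, $*$ denotes the conjugate transpose.

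\begin{lem}
\label{cft}
Let $S'\supset S$ be finite, and let $\psi_v\in\Hom(G_{K_v},\langle\zeta\rangle)$ be given for $v\in S'$. Some $\psi\in\Xset(K)$ has these restrictions and is ramified at exactly one prime outside $S'$.
\end{lem}

\begin{proof}
By local reciprocity, $\prod\psi_v^{-1}$ defines a character of $\O_{K,S'}^\times/(\O_{K,S'}^\times)^p$. This group injects into $K(\mu_p)^\times/(K(\mu_p)^\times)^p$. By Kummer theory and the Chebotarev density theorem, the character is therefore the restriction of a $p$-th power residue character of $\O_{K_q}^\times$, for some prime $q\notin S'$ split in $K(\mu_p)$. As $\mathrm{Pic}(\O_{K,S'})=0$, this residue character and the $\psi_v$ define the required character of the id\`ele class group.
\end{proof}

Let $\Gamma$ be an elementary abelian $p$-group with a chosen basis. The \emph{weight} of a character $\chi:\Gamma\to\langle\zeta\rangle$ is the number of basis elements on which it is nontrivial. For an $\O$-module $X$, we extend $\chi$ linearly to a map from $X[\Gamma]:=X\otimes\Z[\Gamma]$ to $X$. The next lemma takes the place of the combinatorial part of \cite{smith}.

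\begin{lem}
\label{digits}
Let $X$ be a finite $\O$-module and $j\ge1$. There are a finite group $\Gamma$ as above and $h_0\in X[\Gamma]$ with the following property. For every $h\in h_0+\pi X[\Gamma]$, some character $\chi$ of weight less than $j$ satisfies $\chi(h)\in\pi^jX$.
\end{lem}

\begin{proof}
For $j=1$, take $\Gamma=1$ and $h_0=0$. Suppose that the lemma holds for $j$ and all modules. Let $\Gamma'$ have a basis $(\gamma_e)_{e\in X}$, and put
$$
h_1:=-\sum_{e\in X}\pi^{j-1}e\,(\gamma_e-1)\in X[\Gamma'].
$$
Let $\Gamma''$ and $h_0''$ be given by the case $j$ for the module $X[\Gamma']$. Take $\Gamma=\Gamma'\times\Gamma''$ and $h_0=h_0''+h_1$.

If $h\equiv h_0\pmod\pi$, some character $\chi''$ of $\Gamma''$ of weight less than $j$ gives $\chi''(h)=h_1+\pi^jf$ with $f\in X[\Gamma']$. Let $e\in X$ be the sum of the coefficients of $f$. Let $\chi'$ send $\gamma_e$ to $\zeta$ and the other basis elements of $\Gamma'$ to $1$. Then $(\chi'\chi'')(h)=\pi^j(\chi'(f)-e)\in\pi^{j+1}X$.
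\end{proof}

\begin{lem}
\label{colour}
Let $s,N_0\ge1$, and let $\cL$ be a nonempty finite set. There are disjoint finite sets $\cV_1,\dots,\cV_s$, and labels $\ell(v,w)\in\cL$ for $v\in\cV_i$, $w\in\cV_j$, $i>j$, with the following property. For any colouring of $\bigcup\cV_i$ with $N_0$ colours, there are colours $c_1,\dots,c_s$ such that every array $(\ell_{ij})_{i>j}$ in $\cL$ equals $(\ell(v_i,v_j))_{i>j}$ for some $v_i\in\cV_i$ of colour $c_i$.
\end{lem}

\begin{proof}
Take $|\cV_i|=N_0q$ for a prime $q>s$, and choose the labels independently and uniformly. Fix an array and a subset of size $q$ in each $\cV_i$, and identify each subset with $\F_q$. Any two of the $q^2$ tuples $(a+ia')_{1\le i\le s}$ agree in at most one coordinate. So the subsets miss the array with probability at most $(1-|\cL|^{-s^2})^{q^2}$. There are at most $2^{sN_0q}|\cL|^{s^2}$ choices of subsets and array. Hence for large $q$ there is a labelling in which every choice of subsets realizes every array. In any colouring, each $\cV_i$ has a monochromatic subset of size $q$.
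\end{proof}

\begin{lem}
\label{lattice}
For every $t$ there is $U\in\GL_{2t}(\Z_p)$ such that $1-U^*\left(\begin{smallmatrix}0&1_t\\1_t&0\end{smallmatrix}\right)U$ has rank at most $8$.
\end{lem}

\begin{proof}
Since $-1$ is a sum of four squares in $\Z_p$, quaternion multiplication gives $\langle1\rangle^4\cong\langle-1\rangle^4$. The basis $(1,0,1)$, $(0,-1,-1)$, $(1,1,1)$ shows that $\langle1,1,-1\rangle$ is the orthogonal sum of a hyperbolic plane and $\langle1\rangle$. So $\langle1\rangle^9$ is the sum of four hyperbolic planes and $\langle1\rangle$. By induction, $\langle1\rangle^{2t}$ is the sum of hyperbolic planes and a lattice of rank at most $8$.
\end{proof}

\section{Selmer groups and local conditions}
\label{selmer}

In this section $A\in\cA$, $1\le j\le k$, and $M:=M_j(A)$. The groups $\cK_\sigma(A)$ are formed in $M^2$, and we drop $K$ from the notation for Selmer groups. A solution of $(\sigma-1)x=\pi y$ modulo $\pi^{j+1}$ becomes an exact solution after changing $y$ by a multiple of $\pi^j$. Thus $\cK_\sigma(A)$ is determined by the action of $\sigma$ on $M_{j+1}(A)$, and in particular by the image of $\sigma$ in $G$.

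After a choice of basis of $\Z_p(1)$, the Weil pairing gives a perfect sesquilinear pairing $\langle\ ,\ \rangle:T(A^\vee)\times T(A)\to\O$ with $\langle ax',x\rangle=\langle x',a^*x\rangle$ for $a\in\O[G_K]$.

\begin{defn}
For $\sigma\in G_{K(\mu_p)}$, put $\nu_\sigma:=\zeta(1-\kappa(\sigma))/\pi\in\O$ and
$$
b_\sigma:=\begin{pmatrix}\pi\\ \sigma-1\end{pmatrix},\quad
\rho_\sigma:=\begin{pmatrix}\sigma-1&-\pi\end{pmatrix},\quad
W_\sigma:=\begin{pmatrix}1-\sigma^*-\nu_\sigma&-\zeta\sigma^*\\ \sigma+\pi^*&-\pi\end{pmatrix}.
$$
\end{defn}

Over $R$ these matrices depend only on the image of $\sigma$ in $G$, and $W_\sigma$ is invertible because it is so modulo $\pi$. Direct multiplication gives
\begin{equation}
\label{Wid}
\rho_\sigma b_\sigma=0,\qquad W_\sigma b_\sigma=\rho_\sigma^*,\qquad b_\sigma^*W_\sigma=-\rho_\sigma,\qquad W_\sigma+W_\sigma^*=\rho_\sigma^*\rho_\sigma .
\end{equation}

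\begin{lem}
\label{Kprop}
\begin{enumerate}
\item We have $|\cK_\sigma(A)|=|M|$, $b_\sigma M\subset\cK_\sigma(A)$, and $\cK_1(A)=M\times0$.
\item The groups $\cK_\sigma(A^\vee)$ and $\cK_\sigma(A)$ are exact annihilators under the perfect pairing $(z',z)\mapsto\langle z',W_\sigma z\rangle\in\O/\pi^j$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\rho_\sigma$ on $T(A)^2$ is $T(A)^2\cap b_\sigma T(A)[1/p]$. It is saturated and has the same rank as $T(A)$, which gives (i). If $z=b_\sigma x$ and $\rho_\sigma z'=0$, then $\langle z',W_\sigma z\rangle=\langle\rho_\sigma z',x\rangle=0$. Now (ii) follows by counting.
\end{proof}

A \emph{tame pair} at a prime $v\notin S$ consists of a lift $\tau_v$ of a generator of tame inertia and an arithmetic Frobenius element $\phi_v$, in one decomposition group at $v$. The tame quotient of that group is generated by them, with the single relation $\phi_v\tau_v\phi_v^{-1}=\tau_v^{\N v}$ (\cite[Theorem 7.5.3]{NSW}).

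\begin{lem}
\label{kummer}
Let $v\notin S$ and $\chi\in\Xset(K)$. If $\chi$ is unramified at $v$, the Kummer image of $A^\chi(K_v)$ in $H^1(K_v,M(\chi))$ is the unramified subgroup. If $\chi(\tau_v)=\zeta$ and $\chi(\phi_v)=1$, a cocycle $c$ represents a class in the Kummer image if and only if $(c(\tau_v),c(\phi_v))\in\cK_{\phi_v}(A)$.
\end{lem}

\begin{proof}
The first assertion is the usual description at a good prime. In the second case $\N v\equiv1\pmod p$, so $\phi_v\in G_{K(\mu_p)}$. As $v\nmid p$, the Kummer image is the kernel of the map to $H^1(K_v,A^\chi[p^\infty])$. So it consists of the cocycles $g\mapsto(\chi(g)g-1)x$, with $x\in T(A)[1/p]/\pi^jT(A)$, that take values in $M$. Such a cocycle has the pair of values $b_{\phi_v}x$, and every cocycle is determined by its pair of values.
\end{proof}

\begin{lem}
\label{dual}
Let $\chi\in\Xset(K)$.
\begin{enumerate}
\item The map $\Sel_{\pi^j}(A^\chi)\to\Sel_{p^\infty}(A^\chi)[\pi^j]$ is onto, with kernel of bounded order.
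\item $|\Sel_{\pi^j}(A^\chi)|\asymp|\Sel_{\pi^j}((A^\vee)^\chi)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the cohomology sequence of multiplication by $\pi^j$ on $A^\chi[p^\infty]$. The kernel is $A^\chi(K)[p^\infty]/\pi^j$, of order at most $|M|$.

The Cartier dual of $M(\chi)$ is $M_j(A^\vee)(\chi)$. Let $v\notin S$. Since $H^1(K_v,T(A)(\chi))$ is finite, the kernel described in the previous proof is also the image of $H^1(K_v,T(A)(\chi))$. By Tate duality, the local conditions at $v$ for $A$ and $A^\vee$ are therefore exact annihilators. The one for $A$ has order $|A^\chi(K_v)/\pi^j|=|H^0(K_v,M(\chi))|$. So the local factors outside $S$ in the Greenberg--Wiles formula (\cite[Theorem 8.7.9]{NSW}) are $1$. The global factors and the effect of the conditions at $S$ are bounded, and (ii) follows.
\end{proof}

\begin{defn}
A \emph{system} $\cD$ of size $t$ consists of $\sigma_1,\dots,\sigma_t\in G_{K(\mu_p)}$ and a matrix $C\in\Mat_t(\O[G_K])$. For any abelian variety $A$ over $K$ and any $j\ge1$, put
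$$
N_j(\cD,A):=|\{x\in M_j(A)^t:(x_i,(Cx)_i)\in\cK_{\sigma_i}(A)\text{ for all }i\}|.
$$
This number is multiplicative for products of varieties and for direct sums of systems.
\end{defn}

Let $\Sigma$ be a finite set of primes outside $S$, each with a tame pair. Bounds are never allowed to depend on $\Sigma$. Let $\cG_\Sigma$ be the Galois group over $K$ of the maximal pro-$p$ extension of $L$ unramified outside $S\cup\Sigma$. The group $\cG_\emptyset$ is finitely generated, and we fix $g_1,\dots,g_d\in G_K$ whose images generate it. Let $\cF_\Sigma$ be the free profinite group on the symbols $g_1,\dots,g_d$ and $\tau_v$ for $v\in\Sigma$.

\begin{lem}
The natural map $\cF_\Sigma\to\cG_\Sigma$ is onto.
\end{lem}

\begin{proof}
Let $H$ be the image, and let $\Phi$ be the Frattini subgroup of the pro-$p$ group $\mathcal P:=\ker(\cG_\Sigma\to G)$. The kernel of $\cG_\Sigma\to\cG_\emptyset$ is normally generated by the $\tau_v$. Conjugation on $\mathcal P/\Phi$ factors through $G$, so $H\Phi$ contains this kernel. Thus $H\Phi=\cG_\Sigma$, whence $(H\cap\mathcal P)\Phi=\mathcal P$ and $H\supset\mathcal P$.
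\end{proof}

Write $\cF=\cF_\Sigma$ and $\cG=\cG_\Sigma=\cF/\cN$. For $v\in\Sigma$, choose a lift $\tilde\phi_v\in\cF$ of $\phi_v$, and put
$$
r_v:=\tilde\phi_v\tau_v\tilde\phi_v^{-1}\tau_v^{-\N v}\in\cN .
$$
For a finite $\cG$-module $X$, let $\tg:\Hom_\cG(\cN,X)\to H^2(\cG,X)$ send $f$ to the class of the pushout of $\cF$ along $f$. Its kernel consists of the restrictions of cocycles $\cF\to X$.

\begin{lem}
\label{relations}
There is a bounded number of elements of $\cN$, which we call \emph{extra relators}, with the following property. An equivariant homomorphism from $\cN$ to a finite $p$-primary $\cG$-module is zero if it kills them and all the $r_v$, $v\in\Sigma$.
\end{lem}

\begin{proof}
It is enough to treat simple modules $X$. These are among the finitely many simple $\F_p[G]$-modules. We show that the group of $f\in\Hom_\cG(\cN,X)$ killing every $r_v$ has bounded order. We can then take one element outside the kernel of each nonzero $f$. Let $X^D$ be the Cartier dual of $X$, and note that $H^1(G_{K,S},X^D)$ has bounded order.

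The kernel of $G_{K,S\cup\Sigma}\to\cG$ has no quotient of order $p$, so $H^2(\cG,X)$ injects into $H^2(G_{K,S\cup\Sigma},X)$. The class $\tg(f)$ is trivial at each $v\in\Sigma$, because $f(r_v)=0$. By Poitou--Tate duality (\cite[Theorem 8.6.7]{NSW}), the group of classes that are trivial at $S$ as well is dual to a subgroup of $H^1(G_{K,S},X^D)$. So after passing to a subgroup of bounded index, we may assume that $f$ is the restriction of a cocycle $c:\cF\to X$.

Since $c(r_v)=0$, the values $c(\tau_v)$ and $c(\tilde\phi_v)$ define a cocycle of $G_{K_v}$. By global duality (\cite[Theorem 2.3.4]{kolyvagin}), the cokernel of
$$
H^1(\cG,X)\longrightarrow\bigoplus_{v\in\Sigma}H^1(K_v,X)/H^1_{\mathrm{ur}}(K_v,X)
$$
has order at most $|H^1(G_{K,S},X^D)|$. After passing again to a subgroup of bounded index, we can therefore subtract a cocycle of $\cG$ from $c$ so that $c(\tau_v)=0$ for all $v\in\Sigma$. This does not change $f$, and it leaves at most $|X|^d$ possibilities.
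\end{proof}

\begin{defn}
\label{fox}
Let $\cR$ be a finite ring, $\iota:\cG\to\cR^\times$ a continuous homomorphism, and $I\subset\Sigma$. The \emph{Fox cocycle} of $(\cR,\iota,I)$ is the continuous map $c$ from $\cF$ to the row vectors $\cR^I$ which satisfies $c(gh)=c(g)+\iota(g)c(h)$, sends $\tau_v$ to the basis vector $e_v$ for $v\in I$, and kills the other generators.
\end{defn}

\begin{prop}
\label{model}
Let $P\subset\Sigma$, and let $\chi\in\Xset(K)$ be unramified outside $S\cup\Sigma$. Suppose that $\chi(\tau_v)=\zeta$ and $\chi(\phi_v)=1$ for $v\in P$, and that $\chi$ ramifies at no more than $k$ primes of $\Sigma-P$. Let $c$ be the Fox cocycle of $(R,\ g\mapsto\chi(g)g,\ P)$. Then
$$
|\Sel_{\pi^j}(A^\chi)|\asymp|\{x\in M^P:(x_v,\,c(\tilde\phi_v)x)\in\cK_{\phi_v}(A)\text{ for all }v\in P\}|.
$$
\end{prop}

\begin{proof}
Let $\mathcal Z$ be the group of cocycles $f:\cF\to M(\chi)$ such that $(f(\tau_v),f(\tilde\phi_v))\in\cK_{\phi_v}(A)$ for $v\in P$, and $f(\tau_v)=0$ whenever $\chi$ is unramified at $v$. The right side counts the $f\in\mathcal Z$ that kill every generator other than the $\tau_v$ with $v\in P$. These form a subgroup of bounded index.

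Every $f\in\mathcal Z$ kills $r_v$ when $\chi$ is unramified at $v$. For $v\in P$ we also have $f(r_v)=(\phi_v-1)f(\tau_v)-\pi f(\tilde\phi_v)=0$. By Lemma \ref{relations}, the $f$ that factor through $\cG$ form a subgroup of bounded index in $\mathcal Z$. Imposing the Selmer conditions at $S$ and at the remaining ramified primes changes the index by a bounded factor. By Lemma \ref{kummer}, what is left is the group of all cocycles representing Selmer classes. There are at most $|M|$ coboundaries.
\end{proof}

\begin{rem}
\label{everychi}
Given any $\chi$, we may take $P=\Sigma$ to be its set of ramified primes outside $S$, with suitable tame pairs. Hence $\log|\Sel_{\pi^j}(A^\chi)|=O(1+\omega(\chi))$. By Lemma \ref{dual}(ii), we also obtain a system $\cD_\chi$ such that
$$
|\Sel_{\pi^j}(A^\chi)|^2\asymp N_j(\cD_\chi,A\times A^\vee)\qquad\text{for all }A\in\cA\text{ and }j\le k.
$$
\end{rem}

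\section{Heisenberg groups and reciprocity}
\label{heis}

In this section we turn the reciprocity law for the Brauer group into a matrix identity. We identify $\mu_n$ with $\Z/n\Z$, on which $G_K$ acts by $\kappa$, and we view the local invariants on $H^2(K_v,\mu_n)$ as elements of $\Z/n\Z$.

Let $v\notin S$. A class in $H^2(K_v,\mu_n)$ is given by an extension of the tame Galois group by $\mu_n$. Evaluating $\phi_v\tau_v\phi_v^{-1}\tau_v^{-\N v}$ on lifts to the extension gives an element of $\mu_n$. It is independent of the lifts, because $\kappa(\phi_v)=\N v$ and $\kappa(\tau_v)=1$. This defines an injective homomorphism $H^2(K_v,\mu_n)\to\Z/n\Z$, which must be a unit multiple of $\inv_v$. Replacing $\tau_v$ by $\tau_v^e$ with $e\in\hat\Z^\times$ multiplies it by $e$. In this section and the next, \emph{all tame pairs are normalized so that this homomorphism is $\inv_v$}. For $v\in\Sigma$ we then have
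\begin{equation}
\label{invariant}
\inv_v(\tg(f))=f(r_v)\qquad\text{for all }f\in\Hom_\cG(\cN,\mu_n).
\end{equation}

We need such elements for $v\in S$ too. Write $G_{K_v}=\cF_v/\cN_v$ with $\cF_v$ free profinite of finite rank (\cite[Theorem 7.4.1]{NSW}), and lift $\cF_v\to\cG$ to a homomorphism $\cF_v\to\cF$. By Pontryagin duality, the functional $\inv_v\circ\tg$ on $\Hom_{G_{K_v}}(\cN_v,\mu_n)$ is evaluation at some element of $\cN_v$. Let $r_v\in\cN$ be the image of this element. Then \eqref{invariant} holds for $v$.

For $v\in\Sigma$, let $\cF_v$ be free on two generators, which we map to $\tau_v$ and $\tilde\phi_v$. In both cases $r_v$ comes from an element of $\cF_v$ on which every cocycle $\cF_v\to\mu_n$ vanishes.

\begin{defn}
A \emph{Hermitian triple} is a triple $(\cR,\iota,I)$ as in Definition \ref{fox}, in which $\cR$ is an $\O/\pi^k$-algebra with an anti-involution $*$ compatible with that of $\O$, and $\iota(g)^*\iota(g)=\kappa(g)$. Its \emph{Heisenberg group} is $\cH:=\iota(\cG)\times\cR^I\times\Mat_I(\cR)$, with the law
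$$
(g,a,s)(g',a',s'):=(gg',\ a+ga',\ s+g^*g\,s'+a^*ga').
$$
We define $u:\cF\to\Mat_I(\cR)$ by requiring that $u$ kill the generators and that $(\iota,c,u):\cF\to\cH$ be a continuous homomorphism.
\end{defn}

\begin{lem}
\label{localu}
Fix a Hermitian triple.
\begin{enumerate}
\item For $v\in S\cup\Sigma$, the matrix $u(r_v)$ has bounded rank.
\item If $v\in\Sigma-I$ and $\iota(\tau_v)=1$, then $c(r_v)=0$ and $u(r_v)=0$.
\item Suppose that $v\in\Sigma$, $\N v\equiv1\pmod p$ and $\iota(\tau_v)=\zeta$. Let $z$ be the matrix with rows $x=c(\tau_v)$ and $y=c(\tilde\phi_v)$. Then $c(r_v)=\rho_{\phi_v}z$ and $u(r_v)=z^*W_{\phi_v}z$, where $\phi_v$ acts through $\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the homomorphism $\cF_v\to\cH$, and replace the third coordinates of the images of the generators by $0$. This changes $u|_{\cF_v}$ by a cocycle with values in $\Mat_I(\cR)\otimes\mu_n$, so it does not change $u(r_v)$. Let $z$ be the matrix whose rows are the values of $c$ on the generators of $\cF_v$. The new homomorphism takes values in the subgroup of elements of the form $(g,az,z^*sz)$. This proves (i). In (ii), the image of $\tau_v$ in $\cH$ is trivial.

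For (iii), keep the third coordinates equal to $0$, and put $q=\N v$ and $\sigma=\iota(\phi_v)$. Since $\sum_{i=1}^{q-1}(\zeta+\dots+\zeta^i)=\nu_{\phi_v}$, the image of $\tau_v^q$ is $(\zeta,x,\nu_{\phi_v}x^*x)$. Comparing the two sides of $r_v\cdot\tau_v^q\tilde\phi_v=\tilde\phi_v\tau_v$, we find $c(r_v)=(\sigma-1)x-\pi y$ and
$$
u(r_v)=y^*\sigma x-\nu_{\phi_v}x^*x-\zeta x^*y-c(r_v)^*(x+\zeta y)=z^*W_{\phi_v}z.\qedhere
$$
\end{proof}

Let $(r_i)$ be the list of the $r_v$ for $v\in S\cup\Sigma$, followed by the extra relators. Put $\epsilon_i=1$ for $i\in S\cup\Sigma$, and $\epsilon_i=0$ otherwise.

\begin{prop}
\label{reciprocity}
Given finitely many Hermitian triples, there is one finite sequence of indices $i_l$ and elements $f_l\in\cF$ for which the following holds in each triple. Let $\mathbf r$ be the matrix with rows $c(r_i)$, and put
$$
a_l:=\iota(f_l)e_{i_l},\qquad\theta:=\sum_{l<l'}a_l^*a_{l'},\qquad\alpha:=\sum_la_l^*c(f_l).
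$$
Then $\theta+\theta^*+\diag(\epsilon_i)$ has rank at most $1$, and
\begin{equation}
\label{recip}
\sum_{v\in S\cup\Sigma}u(r_v)+\mathbf r^*\theta\,\mathbf r-\mathbf r^*\alpha+\alpha^*\mathbf r=0.
\end{equation}
\end{prop}

\begin{proof}
The image $\cN'$ of $\cN$ in the product of the Heisenberg groups is a finite $p$-group. By Lemma \ref{relations}, the conjugates of the $r_i$ generate its abelianization, so they generate $\cN'$. Define the \emph{degree} of a formal word $\prod_lf_lr_{i_l}f_l^{-1}$ to be the vector $\sum_l\kappa(f_l)e_{i_l}$ over $\Z/n\Z$. Repeating a word $n|\cN'|-1$ times inverts its value in $\cN'$ and negates its degree. The degrees of the words that are trivial in $\cN'$ form a subgroup.

Let $\ell$ be a $\Z/n\Z$-valued functional which kills this subgroup. Applying $\ell$ to degrees gives a well-defined $f\in\Hom_\cG(\cN,\mu_n)$ with $f(r_i)=\ell(e_i)$. The class $\tg(f)$ is trivial at all places outside $S\cup\Sigma$, and its local invariants have sum zero. By \eqref{invariant}, $\ell$ kills the vector $(\epsilon_i)$. As $\ell$ was arbitrary, some word $\prod_lh_l$, with $h_l=f_lr_{i_l}f_l^{-1}$, is trivial in $\cN'$ and has degree $(\epsilon_i)$.

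Now $\sum_la_l^*a_l=\diag(\epsilon_i)$, so $\theta+\theta^*+\diag(\epsilon_i)=(\sum a_l)^*(\sum a_l)$. From $h_lf_l=f_lr_{i_l}$ we get $c(h_l)=a_l\mathbf r$ and
$$
u(h_l)=\kappa(f_l)u(r_{i_l})+c(f_l)^*a_l\mathbf r-\mathbf r^*a_l^*c(f_l).
$$
Substituting in $0=u(\prod h_l)=\sum_lu(h_l)+\sum_{l<l'}c(h_l)^*c(h_{l'})$ gives \eqref{recip}.
\end{proof}

\section{Twists with prescribed Selmer groups}
\label{twists}

The goal of this section is the following theorem. Its implied constants do not depend on $\cD$.

\begin{thm}
\label{realize}
For every system $\cD$ of size $t\ge1$, there is $\chi\in\Xset(K)$ with $6t\le\omega(\chi)\le6t+k$ such that
$$
|\Sel_{\pi^j}(A^\chi)|\asymp N_j(\cD,A\times A^\vee)\qquad\text{for all }A\in\cA\text{ and }j\le k.
$$
\end{thm}

Fix $\cD=(\sigma_1,\dots,\sigma_t;C)$, and put $m:=2t$. Let $P$ be an index set of size $m$, and let $(\sigma_v)_{v\in P}$ be the list $\sigma_1,\dots,\sigma_t$ written twice. Let $W$, $\rho$, $b$ and $\cK_P(A)$ be the direct sums over $v\in P$ of $W_{\sigma_v}$, $\rho_{\sigma_v}$, $b_{\sigma_v}$ and $\cK_{\sigma_v}(A)$. We write vectors of length $2m$ as $z=\binom xy$, with $x$ and $y$ indexed by $P$.

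\begin{lem}
\label{coordinates}
There are $m\times2m$ matrices $\xi,\eta$ over $R$, and $\theta_0\in\Mat_m(R)$, such that
\begin{enumerate}
\item $\binom\xi\eta$ is invertible and $\xi\equiv(1\ \ 0)\pmod\pi$,
\item $1-\theta_0-\theta_0^*$ and $W-\rho^*\theta_0\rho-(\xi^*\eta-\eta^*\xi)$ have bounded rank,
\item $|\{z\in\cK_P(A):\eta z=0\}|=N_j(\cD,A\times A^\vee)$ for $A\in\cA$, at every level $j\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lattice} to each set of indices whose $\sigma_v$ have a given image in $G$. We get $U=\binom{U^+}{U^-}\in\GL_m(\Z_p)$, which mixes only such indices, such that $1-\theta_0-\theta_0^*$ has rank at most $8|G|$ for $\theta_0:=(U^-)^*U^+$. Put $x^\pm=U^\pm x$, $y^\pm=U^\pm y$ and $z^\pm=\binom{x^\pm}{y^\pm}$. Let $W'$ and $\cK'(A)$ be the direct sums of the $W_{\sigma_i}$ and the $\cK_{\sigma_i}(A)$ for $i\le t$. Then $z\in\cK_P(A)$ if and only if $z^+,z^-\in\cK'(A)$. Define $\xi_0$ and $\eta_0$ by
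$$
\xi_0z=\begin{pmatrix}x^+\\(0\ \ 1)W'z^-\end{pmatrix},\qquad
\eta_0z=\begin{pmatrix}(1\ \ C^*)W'z^-\\ Cx^+-y^+\end{pmatrix}.
$$
Together they form an invertible matrix. Let $z$ be the identity matrix of size $2m$. Up to bounded rank, $W$ equals $(z^+)^*W'z^-+(z^-)^*W'z^+$. By \eqref{Wid}, this is
$$
(z^+)^*W'z^--(z^-)^*(W')^*z^++\rho^*\theta_0\rho=\xi_0^*\eta_0-\eta_0^*\xi_0+\rho^*\theta_0\rho .
$$
Modulo $\pi$ we have $\xi_0=(\Xi\ \ 0)$, where $\Xi=\diag(1,\dots,1,\sigma_1,\dots,\sigma_t)U$. So $\xi:=\Xi^{-1}\xi_0$ and $\eta:=\Xi^*\eta_0$ satisfy (i) and (ii).

In (iii), there are $N_j(\cD,A)$ choices for $z^+$. By Lemma \ref{Kprop}, the possible $z^-$ form the annihilator of the sum of $\cK'(A^\vee)$ and the graph of $C$ on $M_j(A^\vee)^t$. Both of these subgroups have order $|M_j(A)|^t$. Hence the annihilator has the order of their intersection, which is $N_j(\cD,A^\vee)$.
\end{proof}

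Apply Lemma \ref{digits} with $X=\Mat_m(R)$ and $j=k$. We obtain a group $\Gamma$ with basis $(\gamma_a)$, and $h_0\in\Mat_m(R[\Gamma])$. For a set $J$ of indices, let $\Gamma_J$ be the quotient of $\Gamma$ by the $\gamma_a$ with $a\notin J$. If $\mathfrak I_a$ is the augmentation ideal of $\Z[\langle\gamma_a\rangle]$, then
$$
R[\Gamma]=\bigoplus_J\Big(R\otimes\bigotimes_{a\in J}\mathfrak I_a\Big).
$$
We extend $*$ by $\gamma_a^*=\gamma_a^{-1}$. It preserves each component. Let $\cR$ be the quotient of $R[\Gamma]$ by the ideal formed by the components with $|J|>k$. A bar denotes reduction modulo $\pi$.

\begin{defn}
A matrix over $\cR$ or $\bar\cR$ is \emph{negligible} if its image over $R[\Gamma_J]$, respectively $\bar R[\Gamma_J]$, has bounded rank whenever $|J|\le k$. We write $H\approx H'$ if $H-H'$ is negligible.
\end{defn}

The bound here must not depend on $\cD$, on $\Gamma$, or on the size of the matrix. Negligibility is preserved by $*$, by sums of boundedly many terms, and by multiplication with arbitrary matrices. The rings $R[\Gamma_J]$ have bounded order, so a matrix is negligible exactly when each of its components has a bounded number of distinct rows and columns. In particular, a negligible matrix over $\bar\cR$ has a negligible lift to $\cR$.

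\begin{lem}
\label{even}
Let $\varepsilon=\pm1$, and let $H$ be a square matrix with $H\approx\varepsilon H^*$.
\begin{enumerate}
\item If $H$ has entries in $\bar\cR$, then $H\approx D+\varepsilon D^*$ for a strictly lower triangular $D$.
\item If $H$ has entries in $\cR$ and $\bar H\approx D_0+\varepsilon D_0^*$, then $H\approx D+\varepsilon D^*$ for some $D$ with $\bar D=D_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), work in one component. Partition the indices into boundedly many classes, so that $H_{vv}$ and $(H-\varepsilon H^*)_{vw}$ depend only on the classes of $v$ and $w$. Let $v'$ be a fixed representative of the class of $v$, and put $H'_{vw}:=H_{v'w'}$. Then $H'$ has boundedly many distinct rows and columns. The matrix $H-H'$ has zero diagonal and equals $\varepsilon(H-H')^*$. Take $D$ to be its lower triangular part.

For (ii), lift $D_0$ and the negligible error, and subtract. This reduces us to the case $\bar H=0$ and $D_0=0$. The construction in (i) then gives $D$ with entries in $\pi\cR$.
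\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
\emph{Step 1: choice of primes.}
By Lemma \ref{cft}, there are distinct primes $q_a\notin S$ and characters $\chi_a\in\Xset(K)$ ramified exactly at $q_a$. Identifying $\langle\zeta\rangle$ with each $\langle\gamma_a\rangle$, we get a homomorphism $G_K\to G\times\Gamma$, written $g\mapsto[g]$. It is onto, as one sees from the inertia groups at the $q_a$. By the Chebotarev density theorem, we may identify $P$ with a set of new primes with $[\phi_v]=(\sigma_v,1)$.

Let $N_0$ be a large integer. It will be specified in Step 3 in terms of $\Gamma$ and bounded quantities only. Apply Lemma \ref{colour} with $s=2m$ and $\cL=\bar\cR$. Let $\cV$ be the disjoint union of one copy of $\cV_1\cup\dots\cup\cV_{2m}$ for each $2m\times m$ matrix $\Lambda$ over $\bar\cR$. Order $P\cup\cV$ so that $P$ comes first and $\cV_1<\dots<\cV_{2m}$ in each copy. For $v$ in the part $\cV_i$ of the copy $\Lambda$, and $w<v$, put
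$$
\lambda_{vw}:=\begin{cases}\Lambda_{iw}&\text{if }w\in P,\\ \ell(v,w)&\text{if $w$ lies in an earlier part of the same copy,}\\0&\text{otherwise.}\end{cases}
$$

We now realize the elements of $\cV$ as primes, in increasing order. Let $v$ be the next one, and let $\Sigma'$ be the set of primes chosen so far. Let $c$ be the Fox cocycle on $\cF_{\Sigma'}$ of $(\bar\cR,\ g\mapsto[g],\ \{w:w<v\})$. For $w<v$ we have $[\tau_w]=1$ and $c(f\tau_wf^{-1})=[f]e_w$. Taking products of such conjugates, we see that the open set
$$
\{g\in\cF_{\Sigma'}:[g]=1\text{ and }c(g)=(\lambda_{vw})_{w<v}\}
$$
is not empty. Its image in $\cG_{\Sigma'}$ is open. So there are a new prime $v$, a tame pair at $v$, and an element $\phi_v'$ of this set, such that $\phi_v$ and $\phi'_v$ have the same image in $\cG_{\Sigma'}$.

For each subset $V\subset\cV$, Lemma \ref{cft} gives $\psi_V\in\Xset(K)$ such that
\begin{itemize}
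\item $\psi_V(\tau_v)=\zeta$ and $\psi_V(\phi_v)=1$ for $v\in P\cup V$,
\item $\psi_V$ is trivial at $S$, at the $q_a$, and at $\cV-V$,
\item $\psi_V$ is ramified at just one further prime.
\end{itemize}
The local characters exist because $\N v\equiv1\pmod p$ for $v\in P\cup\cV$.

Let $\Sigma$ consist of the $q_a$, the primes of $P\cup\cV$, and all of these further primes. For $\Sigma'\subset\Sigma$, killing the new generators defines a map $\cF_\Sigma\to\cF_{\Sigma'}$. Its kernel maps onto the kernel of $\cG_\Sigma\to\cG_{\Sigma'}$. Hence for $v\in\cV$ we can choose the lift $\tilde\phi_v\in\cF_\Sigma$ above $\phi_v'$. We choose the other lifts arbitrarily.

\smallskip
\emph{Step 2: reciprocity.}
Apply Proposition \ref{reciprocity} simultaneously to the \emph{reduced triple} $(\bar\cR,\ g\mapsto[g],\ P\cup\cV)$ and to all the triples
$$
(\cR,\ g\mapsto\psi_V(g)[g],\ P\cup V),\qquad V\subset\cV .
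$$
In this step we treat them together, with $V=\cV$ for the reduced triple.

Let $z$ be the matrix with the $2m$ rows $c(\tau_v)$ and $c(\tilde\phi_v)$, $v\in P$. Let $x_V$ and $y_V$ have the rows $c(\tau_v)$ and $c(\tilde\phi_v)$ respectively, for $v\in V$. Put $r:=\rho z$. Let $\theta_P$ be the $P\times P$ block of $\theta$, and let $\alpha_P$ consist of the rows of $\alpha$ indexed by $P$.

Over $R[\Gamma_J]$ or $\bar R[\Gamma_J]$, all but boundedly many indices outside $P\cup V$ satisfy Lemma \ref{localu}(ii). By Lemma \ref{localu}(i), the total contribution of the indices outside $P\cup V$ to \eqref{recip} is therefore negligible. For $v\in V$ we use Lemma \ref{localu}(iii) with $\rho_1=(0\ \ {-\pi})$ and $W_1=\left(\begin{smallmatrix}0&-\zeta\\ \zeta^{-1}&-\pi\end{smallmatrix}\right)$. We obtain
\begin{equation}
\label{first}
z^*Wz+r^*\theta_Pr-r^*\alpha_P+\alpha_P^*r\approx x_V^*y_V-y_V^*x_V+\pi(E_1y_V+y_V^*E_2)
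\end{equation}
for some matrices $E_1$ and $E_2$.

By Proposition \ref{reciprocity} and Lemma \ref{coordinates}(ii), we have $\theta_P+\theta_0\approx-(\theta_P+\theta_0)^*$. By Lemma \ref{even} we can write $\theta_P+\theta_0\approx\delta-\delta^*$. We choose $\delta$ first for the reduced triple, and take a lift of that choice for each of the other triples. Put
$$
\beta:=\alpha_P-\delta r,\qquad\tilde z:=z-b\beta,\qquad X:=\xi\tilde z,\qquad Y:=\eta\tilde z .
$$
By \eqref{Wid}, $\rho\tilde z=r$ and $\tilde z^*W\tilde z=z^*Wz-r^*\beta+\beta^*r$. So the left side of \eqref{first} is $\approx\tilde z^*(W-\rho^*\theta_0\rho)\tilde z$, and Lemma \ref{coordinates}(ii) gives
\begin{equation}
\label{second}
X^*Y-Y^*X\approx x_V^*y_V-y_V^*x_V+\pi(E_1y_V+y_V^*E_2).
\end{equation}

The upper half of $b$ is divisible by $\pi$, so $X\equiv(1\ \ 0)\pmod\pi$. Moreover $\psi_V\equiv1\pmod\pi$, and the same word defines $\theta$ and $\alpha$ in all the triples. Hence the reductions of $Y$ and $y_V$ are obtained from the matrices of the reduced triple by deleting the rows and columns indexed by $\cV-V$.

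\smallskip
\emph{Step 3: choice of $V$.}
Work with the reduced triple, and let $H$ be the square matrix $\binom{Y}{-y_\cV}$. Here $X=(1\ \ 0)$ and $x_\cV=(0\ \ 1)$, so \eqref{second} says that $H\approx H^*$. By Lemma \ref{even}, $H=D+D^*+E$ with $D$ strictly lower triangular and $E$ negligible. By Step 1,
$$
D_{vw}=-\lambda_{vw}-E_{vw}\qquad(v\in\cV,\ w<v).
$$

Colour each $v\in\cV$ by its row and its column in $E$. Each component of $E$ has a bounded number of distinct rows and columns. So the number of colours has a bound which depends on $\Gamma$ but not on $\cV$ or $\Sigma$. We take $N_0$ to be this bound.

Let $D_P$ be the $P\times P$ block of $D$, and put $F:=\bar h_0-D_P$. In the copy indexed by $\Lambda=\binom{-1}{F}$, Lemma \ref{colour} provides colours $c_1,\dots,c_{2m}$. For elements $v_i$ of these colours, the entries $E_{v_iv_{i'}}$ are fixed, while the $\lambda_{v_iv_{i'}}$ with $i>i'$ can be prescribed. So we can choose $V=\{v_1,\dots,v_{2m}\}$ such that the $V\times V$ block of $D$ is $\left(\begin{smallmatrix}0&0\\1_m&0\end{smallmatrix}\right)$. The $V\times P$ block of $D$ is $\approx-\Lambda$. Therefore the submatrix of $H$ on $P\cup V$ is
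$$
\approx H_0:=\begin{pmatrix}D_P+D_P^*&1&-F^*\\1&0&1\\-F&1&0\end{pmatrix}.
$$

\smallskip
\emph{Step 4: choice of $\chi$.}
Now work with the triple attached to this $V$. Lifting the negligible error, we find $Y_1\approx Y$ and $y_1\approx y_V$ such that $\binom{Y_1}{-y_1}$ reduces to $H_0$. The square matrix $\binom X{y_1}$ is invertible, because its reduction is. Let $Z$ be the $3m\times m$ matrix with $XZ=1$ and $y_1Z=0$. The three blocks of $\bar Z$ are $1$, $F$ and $-1$, so
$$
\overline{Y_1Z}=D_P+D_P^*+F+F^*=\bar h_0+\bar h_0^* .
$$
Multiply \eqref{second} by $Z^*$ on the left and by $Z$ on the right. As $y_VZ\approx0$, we get $Y_1Z\approx(Y_1Z)^*$. By Lemma \ref{even}(ii),
$$
YZ\approx Y_1Z\approx h+h^*\qquad\text{for some }h\equiv h_0\pmod\pi .
$$

Lift $h$ to an element of $h_0+\pi\Mat_m(R[\Gamma])$. By the choice of $h_0$, some character $\chi'$ of $\Gamma$ of weight less than $k$ satisfies $\chi'(h)=0$. This character defines a homomorphism $\cR\to R$ which commutes with $*$ and takes negligible matrices to matrices of bounded rank. From now on we replace all matrices by their images over $R$. Then $YZ$ and $y_V-y_1$ have bounded rank.

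View $\chi'$ as a character of $G_K$, and put $\chi:=\psi_V\chi'$. It agrees with $\psi_V$ at the $6t$ primes of $P\cup V$, and it ramifies at no more than $k$ other primes. Our cocycle $c$ has become the Fox cocycle of $(R,\ g\mapsto\chi(g)g,\ P\cup V)$.

Let $A\in\cA$ and $M=M_j(A)$ with $j\le k$. Changing a matrix by one of bounded rank does not affect its values on a subgroup of bounded index. By Proposition \ref{model} and Lemma \ref{Kprop}(i),
\begin{align*}
|\Sel_{\pi^j}(A^\chi)|&\asymp|\{x\in M^{3m}:zx\in\cK_P(A),\ y_Vx=0\}|\\
&=|\{x\in M^{3m}:\tilde zx\in\cK_P(A),\ y_Vx=0\}|\\
&\asymp|\{x\in M^{3m}:\tilde zx\in\cK_P(A),\ y_1x=0\}|\\
&=|\{w\in M^m:\tilde zZw\in\cK_P(A)\}|.
\end{align*}
Finally, $\binom\xi\eta\tilde zZ=\binom1{YZ}$ differs from $\binom10$ by a matrix of bounded rank. So the last number is $\asymp|\cK_P(A)\cap\ker\eta|$, and Lemma \ref{coordinates}(iii) completes the proof.
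\end{proof}

\section{Proofs of the main theorems}
\label{proofs}

We take $\cA=\{A,A^\vee,B,B^\vee\}$, and write $\tilde A:=A\times A^\vee$ and $\tilde B:=B\times B^\vee$. Let $\cD^l$ denote the direct sum of $l$ copies of a system $\cD$.

\begin{prop}
\label{count}
For abelian varieties $A$ and $B$ over $K$, there is an admissible isomorphism $M_k(A)\to M_k(B)$ if and only if $N_k(\cD,A)=N_k(\cD,B)$ for every system $\cD$.
\end{prop}

\begin{proof}
One direction is clear, so assume that the numbers agree. The system of size one with $\sigma_1=1$ and $C=0$ shows that $|M_k(A)|=|M_k(B)|$.

By a \emph{structure} we mean a finite $R$-module $X$ with subsets $X_\sigma\subset X^2$ for $\sigma\in\Gal(L/K(\mu_p))$. A morphism $X\to X'$ is an $R$-linear map sending each $X_\sigma$ into $X'_\sigma$. The groups $\cK_\sigma$ make $M_k(A)$ and $M_k(B)$ into structures. To a structure $X$ we attach a system $\cD_X$ with three kinds of indices.
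\begin{itemize}
\item Each $e\in X$ is an index, with Galois element $1$ and $(Cx)_e=0$. It imposes no condition.
\item Each triple $i=(\sigma,e,e')$ with $(e,e')\in X_\sigma$ is an index, with Galois element $\sigma$ and $(Cx)_i=x_{e'}$.
\item Consider the linear forms $x_{e+e'}-x_e-x_{e'}$, the forms $x_{ae}-ax_e$ for $a\in R$, and the forms $x_{(\sigma,e,e')}-x_e$. Each form is an index, with Galois element $1$ and with that form as its row of $C$.
\end{itemize}
An index of the third kind forces its form to vanish, and leaves its own variable free. If there are $s$ of them, then
$$
N_k(\cD_X,A)=|\Hom(X,M_k(A))|\cdot|M_k(A)|^s,
$$
and likewise for $B$. So every $X$ has equally many morphisms to $M_k(A)$ and to $M_k(B)$.

We finish as in \cite{lovasz}. Give each quotient of $X$ the images of the sets $X_\sigma$. Sorting morphisms by their kernels and using induction on $|X|$, we see that $X$ has equally many injective morphisms to $M_k(A)$ and to $M_k(B)$. In particular, there are injective morphisms between $M_k(A)$ and $M_k(B)$ in both directions. By finiteness, they are admissible isomorphisms.
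\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainp}]
It suffices to prove Theorem \ref{mainp}. Clearly (i) implies (ii).

Suppose that (iii) fails. By Proposition \ref{count}, there is a system $\cD$, of size $t$ say, with $a:=\log N_k(\cD,\tilde A)-\log N_k(\cD,\tilde B)\ne0$. Theorem \ref{realize} applied to $\cD^l$ gives characters $\chi_l$ with $\omega(\chi_l)=6tl+O(1)$ and
$$
\log|\Sel_{\pi^k}(A^{\chi_l})|-\log|\Sel_{\pi^k}(B^{\chi_l})|=al+O(1).
$$
So (ii) fails.

Suppose that (iii) holds. An admissible isomorphism reduces to an admissible isomorphism at each level $j\le k$. By Remark \ref{everychi} and Lemma \ref{dual}(i),
$$
|\Sel_{p^\infty}(A^\chi)[\pi^j]|\asymp|\Sel_{p^\infty}(B^\chi)[\pi^j]|\qquad(j\le k).
$$
Hence the multiplicities of each cyclic summand $\O/\pi^j$ in $\Sel_{p^\infty}(A^\chi)[\pi^k]$ and $\Sel_{p^\infty}(B^\chi)[\pi^k]$ differ by a bounded amount. These two modules therefore surject onto a common module with kernels of bounded order. With Lemma \ref{dual}(i), this gives (i).

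If $A$ has a polarization of degree prime to $p$, then $T(A)\cong T(A^\vee)$, so $N_k(\cD,\tilde A)=N_k(\cD,A)^2$. The last assertion now follows from Proposition \ref{count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corp}]
As a group, $\O/\pi^k\cong(\Z/p^e\Z)^a\oplus(\Z/p^{e-1}\Z)^{p-1-a}$ with $a\ge1$. So $M_k(A)\cong A[p^e]^a\oplus A[p^{e-1}]^{p-1-a}$ as a $G_K$-module. Every nonzero direct summand of $A[p^e]$ has exponent $p^e$. By the Krull--Schmidt theorem, $M_k(A)\cong M_k(B)$ therefore implies $A[p^e]\cong B[p^e]$.

If $p-1\nmid k$, then $\pi^{k+1}$ divides $p^e$. An isomorphism $A[p^e]\cong B[p^e]$ then induces $M_{k+1}(A)\cong M_{k+1}(B)$, whose reduction to level $k$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sha}]
By Remark \ref{everychi}, some system $\cD=(\sigma_1,\dots,\sigma_t;C)$ has $N_k(\cD,\tilde A)>N_k(\cD,\tilde B)$. Adding a scalar matrix divisible by $n$ to $C$ does not change these numbers. So we may assume that $\Delta:=\diag(\sigma_i-1)-\pi C$ is injective on $T(\tilde A\times\tilde B)^t$.

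Every vector counted by $N_j(\cD,\tilde A\times\tilde B)$ is killed by $\Delta$. Thus these numbers are at most $|\mathrm{coker}\,\Delta|$ for all $j$, and there is $j\ge k$ with
$$
N_{j+1}(\cD,\tilde A\times\tilde B)\le N_j(\cD,\tilde A\times\tilde B).
$$
Apply Theorem \ref{realize} to $\cD^l$, with $j+1$ in place of $k$, and let $\chi_l$ be the resulting character. By Lemma \ref{dual}(i), the index of the $\pi^j$-torsion in the $\pi^{j+1}$-torsion of $\Sel_{p^\infty}((A\times B)^{\chi_l})$ is bounded independently of $l$. This bounds the corank, and hence both Mordell--Weil ranks. The exact sequence
$$
0\to A^{\chi_l}(K)/\pi^k\to\Sel_{\pi^k}(A^{\chi_l})\to\Sh_{A^{\chi_l}/K}[\pi^k]\to0
$$
now shows that $|\Sh_{A^{\chi_l}/K}[\pi^k]|$ is within a constant factor of $N_k(\cD,\tilde A)^l$. The same holds for $B$, and the theorem follows.
\end{proof}

\section{Examples}
\label{examples}

In this section $p=2$ and $n=2^k$. We first show that the duals in Theorem \ref{main} are needed.

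\begin{prop}
Over every number field there are abelian threefolds $A$ and $B$ which are $2^k$-Selmer near-companions for all $k$, with $A[2]\not\cong B[2]$.
\end{prop}

\begin{proof}
Let $E/K$ be an elliptic curve with rational $2$-torsion, and let $F/K$ be biquadratic. Take $A=\ker(\mathrm{Res}_{F/K}E\to E)$ and $B=A^\vee$. They are near-companions by Theorem \ref{main}. We have $A[2]\cong\mathfrak I\oplus\mathfrak I$, where $\mathfrak I$ is the augmentation ideal of $\F_2[\Gal(F/K)]$. The invariants of $\mathfrak I$ have dimension $1$, and its coinvariants have dimension $2$. So $|A(K)[2]|=4$ and $|B(K)[2]|=16$.
\end{proof}

Next we show that the sufficient condition of Mazur and Rubin is not necessary in higher dimension.

\begin{prop}
For each $n=2^k$, there are principally polarized abelian threefolds $A$ and $B$ over some number field which are $n$-Selmer near-companions, with $A[2n]\not\cong B[2n]$.
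\end{prop}

\begin{proof}
Let $X=(\Z/2n\Z)[s]/(1+s+s^2+s^3)$. Then $s$ acts on $X\oplus\Hom(X,\Z/2n\Z)$ as an element of order $4$ in $\Sp_6(\Z/2n\Z)$. Since $(1+n)^2\equiv1\pmod{2n}$, so does $s':=(1+n)s$.

The moduli space of principally polarized threefolds with symplectic level $6n$ structure is a geometrically connected Galois cover of the one with level $3$ structure, with group $\Sp_6(\Z/2n\Z)$. Apply Hilbert's irreducibility theorem to the square of this cover, composed with a generically finite map to an affine space. We get $A$ and $B$ over a number field whose Galois group acts on $A[2n]\times B[2n]$ through the full group $\Sp_6(\Z/2n\Z)^2$. Let $K$ be the fixed field of $(s,s')$.

The element $1+s+s^2+s^3$ acts as zero, whereas $1+s'+s'^2+s'^3=n(s+s^3)$ does not. So $A[2n]\not\cong B[2n]$ over $K$.

We claim that the identity $A[n]\to B[n]$ is admissible. Let $\sigma$ act as $(s^i,s'^i)$. For even $i$ the two actions agree, so let $i$ be odd. The solutions of $(s'^i-1)x=-2y'$ modulo $2n$ are the pairs $(x,y+\frac n2x)$ with $(s^i-1)x=-2y$. Modulo $2$, the vector $x$ is fixed by $s^i$, which is unipotent with two Jordan blocks of size $3$. Hence $x\equiv(s^i-1)x'\pmod2$ for some $x'$. The solution $(nx',-\frac n2(s^i-1)x')$ shows that $(0,\frac n2x)\in\cK_\sigma(A)$. Therefore $\cK_\sigma(B)\subset\cK_\sigma(A)$, and the two groups have the same order. By Theorem \ref{main}, $A$ and $B$ are $n$-Selmer near-companions.
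\end{proof}

\end{document}
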